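\documentclass[12pt,a4paper,fleqn]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,mathrsfs}
\usepackage[margin=2.5cm]{geometry}

\newtheorem{prop}{Proposition}[section]
\newtheorem{cor}[prop]{Corollary}
\newtheorem{lemma}[prop]{Lemma}
\newtheorem{rem}[prop]{Remark}
\newtheorem{thm}[prop]{Theorem}
\numberwithin{equation}{section}

\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}
\newcommand{\R}{\mathbb{R}}
\newcommand{\HH}{\mathfrak{H}}
\newcommand{\NN}{\mathscr{N}}
\newcommand{\JJ}{\mathcal{J}}
\newcommand{\KK}{\mathcal{K}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\e}{\varepsilon}
\newcommand{\1}{\mathbf{1}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\fin}{\hspace*{\fill}$\Box$\par\medskip}

\begin{document}

\begin{center}
{\Large\bf An exact criterion for almost sure central limit theorems\\ on the Wiener space}
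\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

{\small\noindent{\bf Abstract:}
We consider normalized functionals $G_k$ of a Gaussian field and set $\delta_k=E\|D^2G_k\|_{\op}^p$, where $2\leq p<\infty$. Under a series condition on $\{\delta_k\}$, we prove that $\{G_k\}$ satisfies the almost sure central limit theorem if and only if the Gaussian sequence with the same covariance does. More generally, the sets of limit points of the logarithmic empirical measures of the two sequences have the same law. The series condition is exact: every numerical sequence which violates it dominates the $\{\delta_k\}$ of an orthonormal counterexample. Compared with the criterion of Bercu, Nourdin and Taqqu, the assumption on the first derivative is removed, the one on the second derivative becomes optimal, and the one on the covariance becomes necessary and sufficient.\\

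\noindent{\bf Key words}: Almost sure limit theorem; Malliavin calculus; Gaussian comparison; hypercontractivity.}

\section{Introduction}

Let $G=\{G_k\}_{k\geq1}$ be a sequence of centered random variables with unit variance. Its logarithmic empirical measures are
\[
\mu_n^G=\frac1{H_n}\sum_{k=1}^n\frac1k\,\delta_{G_k},\qquad H_n=\sum_{k=1}^n\frac1k\sim\log n .
\]
One says that $G$ satisfies an almost sure central limit theorem (ASCLT) if, with probability one, $\mu_n^G$ converges weakly to $\NN(0,1)$. For normalized sums of independent identically distributed variables, this property is due to Brosamler \cite{Bro}, Schatte \cite{Sch} and Lacey and Philipp \cite{LP}. For dependent sequences, it is usually obtained from the second moment criterion of Ibragimov and Lifshits \cite{IL}.

Bercu, Nourdin and Taqqu \cite[Theorem 3.2]{BNT} used that criterion to treat general functionals $G_k\in\mathbb D^{2,4}$ of a Gaussian field. They assume that $E\|D^2G_k\otimes_1D^2G_k\|^2\to0$, and they obtain the ASCLT under the three conditions
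\begin{align*}
(A_0)\quad&\sup_kE\|DG_k\|^4<\infty,\\
(A_1)\quad&\sum_{n\geq2}\frac1{n\log^2n}\sum_{k=1}^n\frac1k\big(E\|D^2G_k\otimes_1D^2G_k\|^2\big)^{1/4}<\infty,\\
(A_2)\quad&\sum_{n\geq2}\frac{c_n}{n\log n}<\infty,\quad\mbox{where}\quad c_n=\frac1{\log^2n}\sum_{k,l=1}^n\frac{|E[G_kG_l]|}{kl}.
\end{align*}
The later results known to us concern functionals with more structure. Azmoodeh and Nourdin \cite{AN} work in a fixed Wiener chaos and allow non-Gaussian limits. Maini, Rossi and Zheng \cite{MRZ} treat non-smooth integral functionals of stationary fields, and McAuley \cite{McA} treats topological functionals of such fields.

The purpose of this paper is to find the optimal form of the general criterion. Fix $2\leq p<\infty$ and set
\[
\omega_p(x)=\min\Big\{1,\frac{x}{\log^p(e+1/x)}\Big\},\qquad \omega_p(0)=0,\quad\omega_p(\infty)=1.
\]
We say that a sequence $\{d_k\}$ in $[0,\infty]$ satisfies $(H_p)$ if
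\[
(H_p)\quad\sum_{k\in\KK,\,k\geq2}\frac{\omega_p(d_k)}{k\log k}<\infty\quad\mbox{for some set $\KK$ of logarithmic density one,}
\]
that is, for some $\KK$ with $\sum_{k\in\KK,\,k\leq n}1/k\sim\log n$. We prove that if $E\|D^2G_k\|^p_{\op}$ satisfies $(H_p)$, then $G$ obeys the ASCLT exactly when the Gaussian sequence with the same covariance does. No bound on $DG_k$ is needed. We also prove that $(H_p)$ cannot be weakened. To compare with \cite{BNT}, take $p=4$. Condition $(A_1)$ asks for $E\|D^2G_k\otimes_1D^2G_k\|^2$ to decay slightly faster than $(\log\log k)^{-4}$, whereas the true threshold is $(\log\log\log k)^{3}/\log\log k$.

Instead of using \cite{IL}, we compare the suprema of the logarithmic averages of the two sequences. We interpolate by applying It\^o's formula to a Gaussian integral whose mean and covariance are the conditional mean and covariance of $G$. This is the idea of the decomposition formula of Al\`os \cite{Alos}; see also \cite{EMZ} for martingale methods in normal approximation. Smooth maxima are a standard tool in Gaussian comparison \cite{Cha05,CCK}, and they were used on the Wiener space in \cite{NPV,Koi}. The error bounds in those works grow with the number of variables, which is unbounded here. We therefore use a nested smooth maximum, of the kind found in nested logit models \cite{McF}, and let its smoothing parameters evolve with the Brownian path.

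Section 2 contains the tools from Malliavin and stochastic calculus. The criterion is stated and proven in Section 3, and its optimality in Section 4. In Section 5, we deduce explicit conditions on the covariance.

\section{Elements of Malliavin and stochastic calculus}\label{sec2}

We refer to Nualart \cite{Nbook} for the standard facts used below. Let $X$ be an isonormal Gaussian process over a real separable Hilbert space $\HH$, with Malliavin derivative $D$ and Sobolev spaces $\mathbb D^{m,p}$. Let $\{G_k\}$ be a sequence in $\mathbb D^{2,2}$ with $E[G_k]=0$ and $E[G_k^2]=1$. As in the second order Poincar\'e inequalities of \cite{Cha09,NPR}, we view $D^2G_k$ as a symmetric operator on $\HH$. For a fixed $p\in[2,\infty)$, we set
\[
g_k=\|D^2G_k\|_{\op},\qquad\delta_k=E[g_k^p]\in[0,\infty],\qquad\kappa=4p .
\]
Writing the norms in terms of eigenvalues gives
\begin{equation}\label{norms}
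g_k^4\leq\|D^2G_k\otimes_1D^2G_k\|^2_{\HH^{\otimes2}}\leq\|D^2G_k\|^4_{\HH^{\otimes2}} .
\end{equation}

Our statements depend only on laws. We may thus assume that $X=B_1$, where $(B_t)_{0\leq t\leq1}$ is a cylindrical Brownian motion on $\HH$. We write $E_t$ and $\Cov_t$ for the conditional expectation and covariance given $(B_s)_{s\leq t}$. For a functional $F\in\mathbb D^{1,2}$ of $X$, the Clark--Ocone formula reads
\begin{equation}\label{CO}
E_tF=E[F]+\int_0^t\langle E_sDF,dB_s\rangle .
\end{equation}
We shall work with the processes
\begin{align*}
&M_k(t)=E_tG_k,&&\Sigma_{kl}(t)=\Cov_t(G_k,G_l),&&\Gamma_{kl}(t)=\langle\xi_k(t),\xi_l(t)\rangle,\\
&\xi_k(t)=E_tDG_k,&&\zeta_{kl}(t)=\Cov_t(DG_k,G_l),&&\gamma_k(t)=\Big(\frac1{1-t}E_t\int_t^1(E_sg_k)^2ds\Big)^{1/2}.
\end{align*}
Here $\xi_k$ and $\zeta_{kl}$ take their values in $\HH$. By Jensen's inequality, $\gamma_k(t)^2\leq E_t[g_k^2]$.

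\begin{lemma}\label{dyn}
We have
\begin{equation}\label{sde}
dM_k=\langle\xi_k,dB\rangle,\qquad d\Sigma_{kl}=\langle\zeta_{kl}+\zeta_{lk},dB\rangle-\Gamma_{kl}\,dt .
\end{equation}
Moreover, for $t<1$ and every finitely supported real sequence $a$,
\begin{equation}\label{dom}
\Big\|\sum_la_l\xi_l\Big\|^2\leq\frac{a^T\Sigma a}{1-t},\qquad
\Big\|\sum_la_l\zeta_{kl}\Big\|^2\leq(1-t)\gamma_k^2\;a^T\Sigma a .
\end{equation}
\end{lemma}
{\bf Proof}. For cylindrical variables, (\ref{CO}) applies to $G_kG_l$, with integrand $E_s[G_lDG_k+G_kDG_l]$. This identity extends to $G_k,G_l\in\mathbb D^{1,2}$. Indeed, along approximating sequences, $G_kG_l$ and $G_lDG_k+G_kDG_l$ converge in $L^1$, so their conditional expectations converge in probability, uniformly in time. Subtracting $d(M_kM_l)$ gives (\ref{sde}).

Let $F=\sum_la_lG_l$ and let $h\in\HH$ be a unit vector. Then
\[
\Big\langle\sum_la_l\xi_l,h\Big\rangle=\frac{\Cov_t(F,B_1(h)-B_t(h))}{1-t},\qquad
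\Big\langle\sum_la_l\zeta_{kl},h\Big\rangle=\Cov_t(F,\langle DG_k,h\rangle).
\]
By (\ref{CO}), the conditional variance of $\langle DG_k,h\rangle$ is $E_t\int_t^1\|E_s[D^2G_k\,h]\|^2ds\leq(1-t)\gamma_k^2$. The Cauchy--Schwarz inequality now yields (\ref{dom}).\fin

We next use hypercontractivity. Let $1<q<\infty$ and $0\leq s<t\leq1$, and let $u$ be a function of $B_t$. Nelson's inequality states that $\|E_su\|_q\leq\|u\|_{q'}$, where $q'=1+(q-1)s/t$. Combined with H\"older's inequality, it gives
\begin{equation}\label{hyper}
\|E_su\|_q\leq\exp\Big(-\frac{q-1}{2q^2}L(t-s)\Big)\|u\|_q\qquad\mbox{if }P(u\neq0)\leq e^{-L/2}.
\end{equation}
It follows that a supermartingale which starts near zero cannot remain large for long, provided it is a function of $B_t$. Time-averaged estimates in this spirit go back to Talagrand \cite{Tal}.

\begin{lemma}\label{exc}
Let $0<\alpha\leq1$, $m\geq4/\alpha$ and $L\geq12$. Let $(S_t)$ be a nonnegative right-continuous supermartingale such that $S_t$ is a function of $B_t$ and $S_0\leq e^{-L}$. Then
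\[
E\Big[\Big(1\wedge\int_0^1S_t^\alpha dt\Big)^m\Big]\leq C_{\alpha,m}\big(e^{-2L}+S_0L^{-1/\alpha}\big).
\]
\end{lemma}
{\bf Proof}. Set $\Lambda=L^{1/\alpha}$, $\bar S_t=S_t\wedge\Lambda$ and $u_t=(\bar S_t-e^{-L/2})_+$. By Markov's inequality, $P(u_t\neq0)\leq e^{-L/2}$. We first claim that
\begin{equation}\label{occ}
\int_0^1E[u_t^2]dt\leq C\Lambda S_0/L .
\end{equation}
Let $s=(8\log2)/L\leq1/2$ and $t_0\in[0,s]$, and consider the points $t_i=t_0+is$ in $[0,1]$. Since $\bar S$ is a supermartingale with values in $[0,\Lambda]$,
\[
E(\bar S_{t_{i+1}}-\bar S_{t_i})^2\leq E[\bar S_{t_{i+1}}^2-\bar S_{t_i}^2]+2\Lambda E[\bar S_{t_i}-\bar S_{t_{i+1}}],
\]
and these terms add up to at most $2\Lambda S_0$. By (\ref{hyper}), $E[u_{t_i}u_{t_{i+1}}]\leq\frac12\|u_{t_i}\|_2\|u_{t_{i+1}}\|_2$, so that
\[
E[u_{t_i}^2]+E[u_{t_{i+1}}^2]\leq2E(u_{t_{i+1}}-u_{t_i})^2\leq2E(\bar S_{t_{i+1}}-\bar S_{t_i})^2 .
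\]
Hence $\sum_iE[u_{t_i}^2]\leq4\Lambda S_0$. Integrating over $t_0$ proves (\ref{occ}).

Our second claim is that, if $f_t$ is any positive power of $u_t$ and $q>1$, then
\begin{equation}\label{decor}
E\Big(\int_0^1f_tdt\Big)^q\leq C_qL^{1-q}\int_0^1E[f_t^q]dt .
\end{equation}
Suppose that $q$ is an integer. For $t_1<\dots<t_q$, set $U_q=f_{t_q}$ and $U_i=f_{t_i}E_{t_i}U_{i+1}$. H\"older's inequality and (\ref{hyper}) give, for some $c=c(q)>0$,
\[
\|U_i\|_{q/(q-i+1)}\leq e^{-cL(t_{i+1}-t_i)}\|f_{t_i}\|_q\|U_{i+1}\|_{q/(q-i)} .
\]
Thus $E[f_{t_1}\cdots f_{t_q}]\leq e^{-cL(t_q-t_1)}\sum_iE[f_{t_i}^q]$, and (\ref{decor}) follows by integration. For general $q$, take an integer $n>q$ and define $\theta\in(0,1)$ by $q\theta+q(1-\theta)/n=1$. Two applications of H\"older's inequality bound the left-hand side of (\ref{decor}) by
\[
\Big(E\int_0^1f_t^qdt\Big)^{q\theta}\Big(E\Big(\int_0^1f_t^{q/n}dt\Big)^n\Big)^{q(1-\theta)/n}.
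\]
The integer case then gives (\ref{decor}), because $(1-n)q(1-\theta)/n=1-q$.

Taking $q=2/\alpha$ and $f=u^\alpha$, we get $E(\int_0^1u_t^\alpha dt)^{2/\alpha}\leq CS_0/\Lambda$. Finally, outside an event of probability at most $S_0/\Lambda$, we have $\sup_tS_t\leq\Lambda$, and then $\int_0^1S_t^\alpha dt\leq e^{-\alpha L/2}+\int_0^1u_t^\alpha dt$. The lemma follows.\fin

The non-Gaussian part of $G_k$ will be measured by
\[
r_k(t)=\int_0^t\big(\gamma_k(s)+(1-s)\gamma_k(s)^2\big)ds .
\]
We also set $Y_k(t)=\Sigma_{kk}(t)+\int_0^t\Gamma_{kk}(s)ds$ and
\[
\tau_k=\inf\{t\in[0,1]:\ r_k(t)=1\mbox{ or }Y_k(t)=2\},\qquad\inf\emptyset=\infty .
\]

\begin{lemma}\label{cost}
We have $E[(r_k(1)\wedge1)^\kappa]+P(\tau_k\leq1)\leq C_p\,\omega_p(\delta_k)$.
\end{lemma}
{\bf Proof}. We drop the index $k$. To bound the first term, we may assume that $\delta$ is positive and smaller than a constant depending on $p$. Let $L=\log(1/\delta)$. Since $\gamma(t)\leq(E_t[g^p])^{1/p}$, Lemma \ref{exc} with $\alpha=1/p$ gives
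\[
E\Big[\Big(1\wedge\int_0^1\gamma\,dt\Big)^\kappa\Big]\leq C\delta L^{-p}.
\]
Next, set
\[
\hat g_s=E_s\big[g\1_{\{g>\delta^{1/(2p)}\}}\big],\qquad S_t=E_t\Big[\Big(\int_t^1\hat g_s^2ds\Big)^{p/2}\Big].
\]
Then $(1-t)\gamma(t)^2\leq2\delta^{1/p}+2S_t^{2/p}$. The process $S$ is a supermartingale with continuous mean, and $S_t$ is a function of $B_t$ by the Markov property. As $P(g>\delta^{1/(2p)})\leq e^{-L/2}$, inequality (\ref{hyper}) shows that
\[
S_0^{2/p}\leq\int_0^1\|\hat g_s\|_p^2\,ds\leq C\delta^{2/p}/L .
\]
Lemma \ref{exc} with $\alpha=2/p$ now gives $E[(1\wedge\int_0^1(1-t)\gamma^2dt)^\kappa]\leq C\delta L^{-p}$. This settles the first term.

By Lemma \ref{dyn}, $Y$ is a continuous local martingale starting from $1$, and $d\langle Y\rangle\leq4(1-t)\gamma^2\Sigma\,dt\leq8\,dr$ before $\tau$. Hence, by the Burkholder--Davis--Gundy inequality,
\[
P(\tau\leq1)\leq P(r(1)\geq1)+E|Y(\tau\wedge1)-1|^{2\kappa}\leq CE[(r(1)\wedge1)^\kappa].
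\]
This completes the proof.\fin

\section{An exact criterion for ASCLT on the Wiener space}

Let $\mathcal M$ be the space of positive measures on $\R$ of mass at most one. It is compact and metrizable for the vague topology. We denote by $\LL(G)$ the set of limit points of $\{\mu_n^G\}$ in $\mathcal M$. This is a random compact set, and the ASCLT means that $\LL(G)=\{\NN(0,1)\}$ almost surely. Here is our main result.

\begin{thm}\label{main}
Let $\{G_k\}$ be a sequence in $\mathbb D^{2,2}$ with $E[G_k]=0$ and $E[G_k^2]=1$. Let $N=\{N_k\}$ be a centered Gaussian sequence with $E[N_kN_l]=E[G_kG_l]$ for all $k,l$. Assume that, for some $2\leq p<\infty$, the sequence $\delta_k=E\|D^2G_k\|_{\op}^p$ satisfies $(H_p)$. Then $\LL(G)$ and $\LL(N)$ have the same law. In particular, $\{G_k\}$ satisfies an ASCLT if and only if $\{N_k\}$ does.
\end{thm}

\begin{rem}\label{compare}{\rm
Exchanging the sums in $(A_1)$ and using (\ref{norms}), we see that $(A_1)$ implies $\sum_k\delta_k^{1/4}/(k\log k)<\infty$ for $p=4$. Since $\omega_4(x)\leq x^{1/4}$, it implies $(H_4)$. For general $p$, the sequence
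\[
d_k=\frac{(\log\log\log k)^b}{\log\log k}
\]
satisfies $(H_p)$ if and only if $b<p-1$.}
\end{rem}

The proof requires two more lemmas. The first one describes our smooth maximum. Let $\JJ$ be a finite set. Give each $j\in\JJ$ a {\sl level} $n(j)\in\{0,1,2,\dots\}$, and put $\beta_j=2^{n(j)}$. For $y\in\R^\JJ$, let $\Phi_n(y)=-\infty$ if $n>\max_jn(j)$, and define by downward induction
\begin{equation}\label{nest}
e^{2^n\Phi_n(y)}=\sum_{j:\,n(j)=n}e^{2^ny_j}+e^{2^n\Phi_{n+1}(y)} .
\end{equation}
Each finite $\Phi_n$ is smooth and convex, its gradient is a probability vector, and all its derivatives are bounded. We set $\Phi=\Phi_0$ and $p_j=\partial_j\Phi$. A function on $\R^\JJ$ will be called {\sl $\beta$-regular} if it has the form $e^\ell$, where $\ell\leq0$ is smooth and concave, with bounded derivatives and $\sum_j|\partial_j\ell|\leq4\beta$.

\begin{lemma}\label{soft}
\begin{itemize}
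\item[(i)] If $\nu_n$ indices have level $n$, then $0\leq\Phi(y)-\max_jy_j\leq\sum_n2^{-n}\log(1+\nu_n)$.
\item[(ii)] The function $p_i$ is $\beta_i$-regular. Moreover, $\partial_i\partial_j\Phi=\beta_ip_i\1_{\{i=j\}}-Q_{ij}$, where $Q$ is symmetric and $\sum_jQ_{ij}=\beta_ip_i$. Each $Q_{ij}$ is a combination of $(\beta_i\vee\beta_j)$-regular functions, with positive coefficients whose sum is $\beta_i\wedge\beta_j$.
\item[(iii)] Moving one index $j$ from level $n\geq1$ to level $n-1$ does not decrease $\Phi$. If $y_j$ is decreased by $2^{-n/2}$ at the same time, then $\Phi$ increases by at most $\exp(-2^{n/2-1})$.
\end{itemize}
\end{lemma}
{\bf Proof}. Assertion (i) follows from (\ref{nest}) by induction. For $n\leq n(j)$, the chain rule gives
\[
\log\partial_j\Phi_n=\beta_jy_j-2^n\Phi_n-\sum_{n<m\leq n(j)}2^{m-1}\Phi_m .
\]
This function is nonpositive and concave, and its gradient has $\ell^1$ norm at most $2\beta_j$. Differentiating $p_i$, we obtain (ii) with
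\[
Q_{ij}=\sum_{m\leq n(i)\wedge n(j)}b_m\,p_i\,\partial_j\Phi_m,\qquad b_0=1,\quad b_m=2^{m-1}\ (m\geq1).
\]
For (iii), let $\beta=2^{n-1}$ and let $\Phi_n'\leq\Phi_n$ be the value after the move. In the expression of $e^{\beta\Phi_{n-1}}$, the term $e^{\beta\Phi_n}=(e^{2\beta y_j}+e^{2\beta\Phi_n'})^{1/2}$ is replaced by $e^{\beta y_j}+e^{\beta\Phi'_n}$, which is not smaller. If $y_j$ is decreased by $\e=2^{-n/2}$, the new term is at most $(1+e^{-\beta\e})e^{\beta\Phi_n}$, because $y_j\leq\Phi_n$. It remains to note that $\Phi$ is a nondecreasing $1$-Lipschitz function of $\Phi_{n-1}$.\fin

From now on, we fix $\varphi\in C_c^\infty(\R;\R^d)$, $f\in C^\infty(\R^d)$, a sign $\sigma\in\{-1,1\}$ and $\eta\in(0,1/2)$. We put $q=6\kappa$. Constants $C$ depend only on $p$, $\varphi$ and $f$, while constants $C_\eta$ may also depend on $\eta$.

Let $\pi$ be the probability density proportional to $|(\lambda-1)(\lambda-1-\sigma\eta)|^{2q+1}$ on the interval with endpoints $1$ and $1+\sigma\eta$. For $\beta\geq1$, the inequality $\pi'>\beta\pi$ can hold only within distance $C_\eta/\beta$ of an endpoint, and there $|\pi'|\leq C_\eta\beta^{-2q}$. Therefore
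\begin{equation}\label{pi}
\int(\pi'-\beta\pi)_+\,d\lambda\leq C_\eta\beta^{-2q-1}.
\end{equation}

Let $I$ be a finite set of indices, and let $w_{jk}\geq0$ satisfy $\sum_kw_{jk}\leq1$ for $j\in\JJ$. Given levels on $\JJ$ and a vector $y\in\R^\JJ$, set
\[
F_j^I(x)=f\Big(\sum_{k\in I}w_{jk}\varphi(x_k)\Big),\qquad\Psi(x)=\Phi\big(F^I(x)+y\big),\qquad x\in\R^I .
\]
Functions on $\R^\JJ$, such as $p_j$, are regarded as functions of $x$ by evaluating them at $F^I(x)+y$. For a function $\psi(\lambda,x)$, we write
\[
\mathbf E_t[\psi]=\int\pi(\lambda)\,E_Z\,\psi\big(\lambda,M(t)+\sqrt\lambda\,\Sigma(t)^{1/2}Z\big)\,d\lambda ,
\]
where $M$ and $\Sigma$ are restricted to $I$, and $E_Z$ integrates only an independent standard Gaussian vector $Z$. If $\psi$ depends only on $x$, the derivative of this expression with respect to $\Sigma$ in a direction $A$ is $\mathbf E_t[\frac\lambda2\tr(A\nabla^2\psi)]$. Hence, by (\ref{sde}) and It\^o's formula, $\mathbf E_t[\Psi]$ is the sum of a local martingale and of $\int_0^t\mathcal D_sds$, where
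\begin{equation}\label{drift}
\mathcal D_t=\mathbf E_t\Big[\frac{1-\lambda}2\tr(\Gamma\nabla^2\Psi)
+\lambda\sum_{k,l,m}\partial_{klm}\Psi\,\langle\zeta_{kl},\xi_m\rangle
+\frac{\lambda^2}2\sum_{k,l,m,n}\partial_{klmn}\Psi\,\langle\zeta_{kl},\zeta_{mn}\rangle\Big].
\end{equation}
To allow for a singular $\Sigma$, apply It\^o's formula with $\Sigma+\e\,{\rm Id}$ and let $\e\to0$.

The second lemma bounds this drift. Its key feature is that the main contribution of an index $j$ is proportional to $\mathbf E_t[p_j]$ and involves only $\beta_j$, however large the other $\beta_i$ are.

\begin{lemma}\label{key}
Let $t<1$ and assume that $\Sigma_{kk}(t)\leq2$ for all $k\in I$. Set
\[
\bar\Gamma_j=\sum_{k\in I}w_{jk}\Gamma_{kk},\qquad\rho_j=\sum_{k\in I}w_{jk}\big(\gamma_k+(1-t)\gamma_k^2\big).
\]
Then
\begin{equation}\label{keybound}
\sigma\mathcal D_t\leq\sum_j\mathbf E_t[p_j]\big(C\eta\bar\Gamma_j+C_\eta\beta_j^5\rho_j\big)
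+C_\eta\Big(1+\sum_j\beta_j^{-q}\Big)\sum_j\beta_j^{-q}\rho_j .
\end{equation}
\end{lemma}
{\bf Proof}. Write $F_j=F_j^I$. For a function $\chi$ on $\R^I$, let
\[
|\chi|_*=\sup_x\Big(|\chi|+\sum_l|\partial_l\chi|+\sum_{l,m}|\partial_{lm}\chi|\Big).
\]
We have $|\chi\chi'|_*\leq2|\chi|_*|\chi'|_*$, and direct differentiation gives
\begin{equation}\label{derF}
|\partial_kF_j|_*\leq Cw_{jk},\qquad|\partial_{km}F_j|_*\leq Cw_{jk}\big(w_{jm}+\1_{\{k=m\}}\big).
\end{equation}
For a matrix $A$, let $\|A\|_\Sigma$ be the trace norm of $\Sigma^{1/2}A\Sigma^{1/2}$. It is at most $2\sum_{l,m}|A_{lm}|$, and it equals $\tr(\Sigma A)$ when $A$ is positive semidefinite.

\smallskip
{\it Step 1.} We claim that, for $\beta\geq1$ and every $\beta$-regular function $\psi$,
\begin{equation}\label{trace}
\mathbf E_t\big[\|\nabla^2(\psi\chi)\|_\Sigma\big]\leq C_\eta|\chi|_*\big(\beta^2\mathbf E_t[\psi]+\beta^{-2q-1}\big),
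\end{equation}
where derivatives are taken in $x$. If $\psi=e^\ell$, then $\nabla^2\psi=\psi(A-A')$, with
\[
A=\Big(\sum_j\partial_j\ell\,\nabla F_j\Big)^{\otimes2}+\sum_j\partial_j\ell\,\nabla^2F_j,\qquad
A'=-\sum_{i,j}\partial_{ij}\ell\;\nabla F_i\otimes\nabla F_j .
\]
By (\ref{derF}), $\|A\|_\Sigma\leq C\beta^2$. By concavity, $A'$ is positive semidefinite. Hence
\[
\|\nabla^2\psi\|_\Sigma\leq\psi\|A\|_\Sigma+\psi\tr(\Sigma A')\leq C\beta^2\psi-\tr(\Sigma\nabla^2\psi).
\]
Let $v(\lambda)=E_Z\psi(M+\sqrt\lambda\,\Sigma^{1/2}Z)\in[0,1]$. The heat equation, an integration by parts and (\ref{pi}) yield
\[
-\mathbf E_t[\tr(\Sigma\nabla^2\psi)]=-2\int\pi v'\,d\lambda=2\int\pi'v\,d\lambda\leq2\beta\,\mathbf E_t[\psi]+C_\eta\beta^{-2q-1}.
\]
Since $\|\nabla^2(\psi\chi)\|_\Sigma\leq|\chi|_*(\|\nabla^2\psi\|_\Sigma+C\beta\psi)$, the claim is proven.

\smallskip
{\it Step 2.} Consider the first term in (\ref{drift}). As $\Phi$ is convex, the matrix $\nabla^2\Psi-\sum_jp_j\nabla^2F_j$ is positive semidefinite. By (\ref{derF}), $|\tr(\Gamma\nabla^2F_j)|\leq C\bar\Gamma_j$. Since $-\eta\leq\sigma(1-\lambda)\leq0$, this term contributes at most $C\eta\sum_j\mathbf E_t[p_j]\bar\Gamma_j$ to $\sigma\mathcal D_t$.

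\smallskip
{\it Step 3.} Let $(e_l)$ be the canonical basis of $\R^I$. By (\ref{dom}), we can write $\xi_l=U\Sigma^{1/2}e_l$ and $\zeta_{kl}=U_k\Sigma^{1/2}e_l$, where the operators $U$ and $U_k$ have norms at most $(1-t)^{-1/2}$ and $(1-t)^{1/2}\gamma_k$. The absolute values of the last two terms in (\ref{drift}) are thus at most $2T_3$ and $2T_4$, where
\[
T_3=\sum_k\gamma_k\,\mathbf E_t\big[\|\nabla^2\partial_k\Psi\|_\Sigma\big],\qquad
T_4=(1-t)\sum_{k,m}\gamma_k\gamma_m\,\mathbf E_t\big[\|\nabla^2\partial_{km}\Psi\|_\Sigma\big].
\]
Since $\partial_k\Psi=\sum_jp_j\partial_kF_j$, we infer from (\ref{derF}) and (\ref{trace}) that
\[
T_3\leq C_\eta\sum_j\rho_j\big(\beta_j^2\mathbf E_t[p_j]+\beta_j^{-2q-1}\big).
\]
Next, Lemma \ref{soft}(ii) gives
\[
\partial_{km}\Psi=\sum_jp_j\big(\partial_{km}F_j+\beta_j\partial_kF_j\partial_mF_j\big)-\sum_{i,j}Q_{ij}\,\partial_kF_i\,\partial_mF_j .
\]
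Put $z_j=(1-t)^{1/2}\sum_{k\in I}w_{jk}\gamma_k$, so that $z_j^2\leq\rho_j$. Using (\ref{derF}) and (\ref{trace}) again,
\[
T_4\leq C_\eta\sum_j\rho_j\big(\beta_j^3\mathbf E_t[p_j]+\beta_j^{-2q}\big)
+C_\eta\sum_{i,j}z_iz_j\big((\beta_i\vee\beta_j)^2\mathbf E_t[Q_{ij}]+(\beta_i\vee\beta_j)^{-2q}\big).
\]
We have $2z_iz_j(\beta_i\vee\beta_j)^2\leq\beta_i^4\rho_i+\beta_j^4\rho_j$. As $Q$ is symmetric with row sums $\beta_ip_i$, the first part of the double sum is at most $\sum_j\beta_j^5\rho_j\mathbf E_t[p_j]$. The second part is at most
\[
\Big(\sum_j\beta_j^{-q}z_j\Big)^2\leq\Big(\sum_j\beta_j^{-q}\Big)\sum_j\beta_j^{-q}\rho_j .
\]
Adding these bounds gives (\ref{keybound}).\fin

We can now compare the upper limits of weighted averages.

\begin{prop}\label{limsup}
Let $w_{jk}\geq0$, $j,k\geq1$, be an array whose rows have finite support and sum at most one. Assume that $\sum_{j,k}w_{jk}\,\omega_p(\delta_k)<\infty$, and set $F_j(x)=f(\sum_kw_{jk}\varphi(x_k))$. Then
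\[
E\big[\limsup_{j\to\infty}F_j(G)\big]=E\big[\limsup_{j\to\infty}F_j(N)\big].
\]
\end{prop}
{\bf Proof}. Fix $\theta\in(0,1)$. Let $\JJ=\{J,\dots,J'\}$, where $J$ is so large that
\[
\e_J:=\sum_{j\geq J}\Big(2^{-j}+\sum_kw_{jk}\,\omega_p(\delta_k)\Big)<\theta .
\]
Only finitely many $k$ have $w_{jk}>0$ for some $j\in\JJ$, and we discard the others.

\smallskip
{\it Step 1: choice of the levels.} Let $I(t)=\{k:\tau_k>t\}$, and define $\bar\Gamma_j(t)$ and $\rho_j(t)$ as in Lemma \ref{key} with $I=I(t)$. Set
\[
R_j(t)=2^{-j}+\int_0^t\rho_j\,ds=2^{-j}+\sum_kw_{jk}\,r_k(t\wedge\tau_k),\qquad
V_j(t)=\sum_kw_{jk}\1_{\{\tau_k\leq t\}} .
\]
Let $T$ be the first time when $\sum_{j\in\JJ}R_j^\kappa=\theta$, with $T=1$ if there is no such time. By Jensen's inequality and Lemma \ref{cost},
\begin{equation}\label{bad}
P(T<1)\leq C\e_J/\theta,\qquad\sum_{j\in\JJ}E[V_j(1)]\leq C\e_J .
\end{equation}
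For $t\leq T$, the level $n_j(t)$ of $j$ is defined as the largest integer $n\geq0$ with $2^{6n}R_j(t)<1$. It is right-continuous and decreases by unit steps. With $\beta_j=2^{n_j(t)}$, we have on $[0,T]$
\begin{equation}\label{beta}
\tfrac12R_j^{-1/6}\leq\beta_j\leq R_j^{-1/6},\qquad\sum_{j\in\JJ}\beta_j^{-q}\leq2^q\theta .
\end{equation}
In particular, at most $2^{q(n+1)}\theta$ indices have level $n$. Let $\Phi^t$ be the smooth maximum associated with the levels at time $t$. By Lemma \ref{soft}(i),
\begin{equation}\label{approx}
0\leq\Phi^t(y)-\max_jy_j\leq e(\theta):=\sum_{n\geq0}2^{-n}\log\big(1+2^{q(n+1)}\theta\big),
\end{equation}
and $e(\theta)\to0$ as $\theta\to0$.

\smallskip
{\it Step 2: the interpolation.} Let $C$ and $C_\eta$ be the constants in (\ref{keybound}). We enlarge $C$ so that removing $k$ from $I$ changes $F_j^I$ by at most $Cw_{jk}$, uniformly in $x$. Define the nondecreasing processes
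\[
A_j(t)=\int_0^t\big(C\eta\bar\Gamma_j+C_\eta\beta_j^5\rho_j\big)ds+CV_j(t)+\sum_{n_j(t)<n\leq n_j(0)}2^{-n/2}.
\]
The definition of $\tau_k$ gives $\int_0^1\bar\Gamma_jds\leq2$. By (\ref{beta}), $\int_0^t\beta_j^5dR_j\leq6R_j(t)^{1/6}$, and the last sum is at most $CR_j(t)^{1/12}$. Hence, with new constants,
\begin{equation}\label{offset}
A_j(T)\leq C\eta+CV_j(1)+C_\eta\theta^{1/(12\kappa)} .
\end{equation}
For $t\leq T$, set
\[
\Psi_t(x)=\Phi^t\big(F^{I(t)}(x)-\sigma A(t)\big),\qquad W_t=\mathbf E_t[\Psi_t].
\]
By (\ref{approx}) and (\ref{offset}), $|W_t|\leq C_\eta$.

The set $I(t)$ and the levels change a bounded number of times. Between these times, the drift of $\sigma W$ is $\sigma\mathcal D_t-\sum_j\mathbf E_t[p_j]A_j'(t)$. Lemma \ref{key} applies, since $\Sigma_{kk}\leq Y_k\leq2$ for $k\in I(t)$. Together with (\ref{beta}), it bounds the integral of this drift up to any time $t\leq T$ by
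\[
C_\eta\sum_j\int_0^T\beta_j^{-q}dR_j\leq C_\eta\sum_jR_j(T)^{\kappa+1}\leq C_\eta\theta .
\]
We now examine the jumps, taking simultaneous changes one after the other. When $k$ leaves $I(t)$, the jumps of the $A_j$ compensate those of the $F_j^{I(t)}$, so $\sigma\Psi_t$ does not increase. When $j$ moves from level $n$ to level $n-1$, the process $A_j$ jumps by $2^{-n/2}$. By Lemma \ref{soft}(iii), $\sigma\Psi_t$ then does not increase if $\sigma=-1$, and it increases by at most $\exp(-2^{n/2-1})$ if $\sigma=1$. The upward jumps of $\sigma W$ therefore add up to at most
\[
\sum_j\sum_{n>n_j(T)}\exp(-2^{n/2-1})\leq C\sum_j\beta_j(T)^{-q}\leq C\theta .
\]
Consequently, on $[0,T]$, the process $\sigma(W_t-W_0)-C_\eta\theta$ is dominated by a continuous local martingale starting from $0$. This local martingale is bounded below, so it is a supermartingale. We conclude that
\begin{equation}\label{super}
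\sigma\big(E[W_T]-W_0\big)\leq C_\eta\theta .
\end{equation}

{\it Step 3: the endpoints.} At time $0$, we have $M=0$ and $A=0$, and $\Sigma$ is the covariance of $N$. As $\varphi$ has compact support, $\sup_x|\varphi(\sqrt\lambda x)-\varphi(x)|\leq C\eta$ on the support of $\pi$. Hence
\[
\big|W_0-E\max_{j\in\JJ}F_j(N)\big|\leq C\eta+e(\theta).
\]
At time $1$, we have $M=G$ and $\Sigma=0$. On the event $\{T=1\}$, (\ref{approx}) and (\ref{offset}) thus give
\[
\big|W_T-\max_{j\in\JJ}F_j(G)\big|\leq C\eta+e(\theta)+C_\eta\theta^{1/(12\kappa)}+C\sum_{j\in\JJ}V_j(1).
\]
Combining these bounds with (\ref{bad}) and (\ref{super}), for both values of $\sigma$, we get
\[
\big|E\max_{j\in\JJ}F_j(G)-E\max_{j\in\JJ}F_j(N)\big|\leq C\eta+2e(\theta)+C_\eta\theta^{1/(12\kappa)}+C_\eta\e_J/\theta .
\]
It remains to let $J'\to\infty$, $J\to\infty$, $\theta\to0$ and $\eta\to0$, in this order.\fin

\noindent{\bf Proof of Theorem \ref{main}}. Let $\KK$ be as in $(H_p)$. Fix $b>1$ and put
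\[
m_j=\lceil\exp(b^j)\rceil,\qquad w_{jk}=\frac{\1_{\{k\in\KK,\ k\leq m_j\}}}{kH_{m_j}} .
\]
Summing a geometric series gives $\sum_jw_{jk}\leq C_b/(k\log(k+1))$, so Proposition \ref{limsup} applies. The function $\Theta(\mu)=f(\int\varphi\,d\mu)$ is Lipschitz on $\mathcal M$ for the total variation norm. For $m_j\leq n\leq m_{j+1}$, the distance in this norm between $\mu_n^G$ and $\sum_kw_{jk}\delta_{G_k}$ is at most $2(b-1)+o(1)$, and likewise for $N$. Moreover, $\limsup_n\Theta(\mu_n^G)=\max_{\LL(G)}\Theta$. Letting $b\to1$, we obtain
\begin{equation}\label{maxeq}
E\big[\max_{\LL(G)}\Theta\big]=E\big[\max_{\LL(N)}\Theta\big].
\end{equation}
By the Stone--Weierstrass theorem, such functions $\Theta$ are dense in $C(\mathcal M)$, so (\ref{maxeq}) holds for every continuous $\Theta$. Letting $\Theta$ increase to the indicator of an open set $O$, we find that $P(\LL(G)\cap O=\emptyset)=P(\LL(N)\cap O=\emptyset)$. The classes $\{K:K\cap O=\emptyset\}$ are stable under finite intersections and generate the Borel $\sigma$-field of the space of nonempty compact subsets of $\mathcal M$. Hence $\LL(G)$ and $\LL(N)$ have the same law.\fin

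\section{Optimality of the criterion}

An orthonormal sequence has the covariance of a sequence of independent $\NN(0,1)$ variables, for which the ASCLT holds. The next result therefore shows that $(H_p)$ cannot be weakened. By (\ref{norms}), this remains true for $p=4$ if the operator norm is replaced by the contraction used in \cite{BNT}, even when all the other assumptions of \cite[Theorem 3.2]{BNT} are kept.

\begin{thm}\label{sharp}
Let $2\leq p<\infty$, let $\HH$ be infinite-dimensional, and let $\{d_k\}$ be any sequence which does not satisfy $(H_p)$. Then there is a centered orthonormal sequence $\{G_k\}$ in $\bigcap_{m\geq1}\mathbb D^{2,m}$ such that
\[
E\|D^2G_k\|^p_{\HH^{\otimes2}}\leq d_k\ \mbox{ for all }k,\qquad E\|D^2G_k\|^4_{\HH^{\otimes2}}\to0,\qquad\sup_kE\|DG_k\|_\HH^4<\infty,
\]
and, almost surely, $\mu_n^G$ does not converge to $\NN(0,1)$.
\end{thm}
{\bf Proof of Theorem \ref{sharp}}. Put $a_k=\omega_p(d_k)$. For $j\geq0$, let $I_j=\{k:2^j\leq\log k<2^{j+1}\}$, and set $v_k=2^{-j}/k$ for $k\in I_j$.

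\smallskip
{\it Step 1.} For $\e>0$, let $P_j(\e)$ be the largest $x\in[0,1]$ such that
\begin{equation}\label{Pj}
\sum_{k\in I_j}v_k\min(a_k,x)\geq\e x .
\end{equation}
We claim that $\sum_jP_j(\e)=\infty$ for some $\e$. Otherwise, a diagonal argument provides $\e_j\to0$ such that $x_j=P_j(\e_j)+2^{-j}$ is summable. For large $j$, we then have $\sum_{I_j}v_k\min(a_k,x_j)<\e_jx_j$, whence
\[
\sum_{k\in I_j,\ a_k>x_j}v_k\leq\e_j,\qquad\sum_{k\in I_j,\ a_k\leq x_j}\frac{a_k}{k\log k}\leq\e_jx_j .
\]
Thus $(H_p)$ holds with $\KK=\bigcup_j\{k\in I_j:a_k\leq x_j\}$, a contradiction.

Fix such an $\e$ and set $P_j=P_j(\e)/(1+\sum_{i\leq j}P_i(\e))$. Then $P_j\to0$ and $\sum_jP_j=\infty$. Moreover, (\ref{Pj}) holds at $x=P_j$, because $\min(a,x)/x$ is nonincreasing in $x$.

\smallskip
{\it Step 2.} Let $\chi:\R\to[0,1]$ be smooth, equal to $0$ on $(-\infty,0]$ and to $1$ on $[1,\infty)$. Let $Z\sim\NN(0,1)$. For $0<u\leq1/2$, define $t\geq0$ by $P(Z>t)=u$, and put $\chi_u(x)=\chi((1+t)(x-t))$. Put also $\chi_0=0$. The usual Gaussian tail bounds give, for some $c_0>0$,
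\[
|\chi_u'|^2+|\chi_u''|\leq C\log(1/u),\qquad P(\chi_u(Z)=1)\geq c_0u .
\]
Let $X_k$, $X_k'$, $Z_j$ be the values of $X$ on an orthonormal family, and let $0<c\leq e^{-p}$. For $k\in I_j$ with $P_j>0$, set $q_k=\frac12\min(a_k/P_j,1)$ and
\[
G_k=s_k^{-1}X_k\big(1-\chi_{cP_j}(Z_j)\,\chi_{q_k}(X_k')\big),
\]
where $s_k>0$ normalizes the variance. For all other $k$, set $G_k=X_k$. This sequence is centered and orthonormal.

Let $u_k=cP_jq_k$. Then $u_k\leq ca_k$, $u_k\to0$ and $s_k^2\geq1-u_k\geq1/2$. If $u_k=0$, then $G_k=X_k$. Otherwise, $D^2G_k$ vanishes outside an event of probability $u_k$ which is independent of $X_k$, and its Hilbert--Schmidt norm is at most $C(1+|X_k|)\log(1/u_k)$. Hence, for every $m\geq1$,
\[
E\|D^2G_k\|^m_{\HH^{\otimes2}}\leq C_mu_k\log^m(1/u_k),
\]
and similarly $E\|DG_k\|_\HH^4\leq C(1+u_k\log^2(1/u_k))$. The function $u\log^p(1/u)$ increases on $(0,e^{-p}]$, and the definition of $\omega_p$ gives $a_k\log^p(e/a_k)\leq C_pd_k$. Therefore
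\[
E\|D^2G_k\|^p_{\HH^{\otimes2}}\leq C_p\,c\log^p(e/c)\,d_k\leq d_k ,
\]
provided $c$ is small enough.

\smallskip
{\it Step 3.} The events $\{\chi_{cP_j}(Z_j)=1\}$ are independent and their probabilities have an infinite sum. Almost surely, infinitely many of them occur. For $P_j>0$, the variable
\[
S_j=\sum_{k\in I_j}v_k\1_{\{\chi_{q_k}(X_k')=1\}}
\]
has mean at least $c_0\e/2$ by (\ref{Pj}), and variance at most $4^{-j}$. Almost surely, it is at least $c_0\e/4$ for all large such $j$. When $\chi_{cP_j}(Z_j)=1$ and $n=\max I_j$, we have $\mu_n^G(\{0\})\geq2^jS_j/H_n$, with $H_n\sim2^{j+1}$. Thus $\limsup_n\mu_n^G(\{0\})\geq c_0\e/8$ almost surely, which rules out weak convergence to $\NN(0,1)$.\fin

\begin{rem}{\rm
The restriction $p\geq2$ is also necessary. Let $p<2$ and take $G_k=X_k\chi_{u_k}(X_k')/\|\chi_{u_k}(X_k')\|_2$, with $\sum_ku_k<\infty$. This sequence is orthonormal, and almost surely $G_k=0$ for all large $k$. Yet $E\|D^2G_k\|_{\op}^p\leq Cu_k^{1-p/2}\log^p(1/u_k)$, which can be made smaller than any given positive sequence.}
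\end{rem}

\section{Application to explicit covariance structures}

Theorem \ref{main} reduces the ASCLT to a question about Gaussian sequences. We do not have a closed-form answer to that question for an arbitrary covariance, but classical Gaussian tools can now be used directly. Our first corollary contains the ASCLT of \cite[Theorem 3.2]{BNT}. Indeed, $(A_1)$ implies $(H_4)$ by Remark \ref{compare}, and $(A_2)$ implies (\ref{A2star}) because $e^{-\e/c}\leq c/\e$.

\begin{cor}\label{cor1}
Let $\{G_k\}$ be as in Theorem \ref{main}, and let $c_n$ be as in $(A_2)$. If
\begin{equation}\label{A2star}
\sum_{n\geq2}\frac{e^{-\e/c_n}}{n\log n}<\infty\quad\mbox{for every }\e>0,
\end{equation}
then $\{G_k\}$ satisfies an ASCLT. This is the case when $c_n=o(1/\log\log\log n)$.
\end{cor}
{\bf Proof of Corollary \ref{cor1}}. It suffices to treat $\{N_k\}$. Let $\psi$ be smooth with $|\psi|\leq1$ and $|\psi'|\leq1$, and set $U_n=\int\psi\,d\mu_n^N-E[\psi(N_1)]$. This variable is centered and $\|DU_n\|^2\leq c_n$. Gaussian concentration gives $P(|U_n|>\e)\leq2\exp(-\e^2/(2c_n))$. Hence, almost surely,
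\[
\sum_{n\geq2}\frac{\1_{\{|U_n|>\e\}}}{n\log n}<\infty .
\]
For $m\geq n$, we have $|U_m-U_n|\leq2(1-H_n/H_m)$. So, if $n$ is large and $|U_n|>2\e$, then $|U_m|>\e$ for all $n\leq m\leq n^{1+\e/4}$. These $m$ contribute at least $\frac12\log(1+\e/4)$ to the series. As the tails of the series tend to zero, this happens for finitely many $n$ only. Thus $U_n\to0$ almost surely, and we conclude by taking a countable convergence-determining family of functions $\psi$.\fin

When the covariance is scale invariant, as it is for normalized self-similar processes, we obtain a necessary and sufficient condition with no rate of decorrelation.

\begin{cor}\label{cor2}
Let $\{G_k\}$ be as in Theorem \ref{main}. Assume that $E[G_kG_l]=\varrho(\log(k/l))$, where $\varrho$ is the covariance function of a centered stationary Gaussian process $(U_t)_{t\in\R}$ with continuous paths. Then $\{G_k\}$ satisfies an ASCLT if and only if the spectral measure of $\varrho$ has no atom.
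\end{cor}
{\bf Proof of Corollary \ref{cor2}}. We may take $N_k=U_{\log k}$. Let $\psi$ be bounded and Lipschitz. Apply the ergodic theorem to the stationary process $\sup_{|s|\leq a}|\psi(U_{t+s})-\psi(U_t)|$ and let $a\to0$. This shows that, almost surely,
\[
\int\psi\,d\mu_n^N-\frac1{\log n}\int_0^{\log n}\psi(U_t)dt\longrightarrow0 .
\]
If the spectral measure has no atom, then $U$ is ergodic by Maruyama's theorem \cite{Mar}, and the ASCLT holds for $\{N_k\}$. Conversely, if it holds, the variance of $T^{-1}\int_0^T\cos U_t\,dt$ tends to zero along $T=\log n$. Since
\[
\Cov(\cos U_s,\cos U_t)=e^{-1}\big(\cosh\varrho(t-s)-1\big)\geq\frac{\varrho(t-s)^2}{2e},
\]
the same is true of $T^{-2}\int_0^T\!\int_0^T\varrho(t-s)^2\,ds\,dt$. By Wiener's lemma, the limit of this last quantity is the sum of the squared masses of the atoms, so there is no atom. Theorem \ref{main} transfers both implications to $\{G_k\}$.\fin

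\end{document}
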